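\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\tilde s}
\newcommand{\pf}{\noindent{\bf Proof:} }
\numberwithin{equation}{section}
\title{Strong asymptotic freeness for Wigner matrices and polynomials of growing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X_n=(X_n^{(1)},\ldots,X_n^{(r)})$, $r\ge2$, be independent Hermitian Wigner matrices built on a centered law $\mu$ of variance one, and let $s=(s_1,\ldots,s_r)$ be a semicircular system. We determine all laws $\mu$ and all sequences $d_n\geq 1$ such that
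$$\|p_n(X_n)\|\,/\,\|p_n(s)\|\longrightarrow1\quad\mbox{in probability}$$
for every sequence of nonzero noncommutative polynomials with $\deg p_n\le d_n$. When $\mu$ has a finite fourth moment, the necessary and sufficient condition is $r^{d_n}=o(n^4)$. For the laws considered by Capitaine and Donati-Martin, who treated a fixed polynomial, the critical size of $r^{d_n}$ is $n^4/\log^2n$ for almost sure convergence. It is $n$, up to logarithmic factors, for convergence uniformly over all polynomials.
\end{abstract}

\noindent{\it Mathematics Subject Classification (2020)}: 60B20, 46L54, 15B52.\\
{\it Key words}: Random matrices, free probability, strong convergence, Chebyshev polynomials.

\section{Introduction}
Voiculescu \cite{V} discovered that the mixed moments of a tuple $X_n$ of independent GUE matrices converge to those of a semicircular system $s$. Haagerup and Thorbj\o rnsen \cite{HT} showed that norms converge too: for each noncommutative polynomial $p$,
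\begin{equation}\label{fixed}
\lim_{n\to\infty}\|p(X_n)\|=\|p(s)\|\quad a.s.
\end{equation}
Schultz \cite{S} covered the other Gaussian ensembles. Capitaine and Donati-Martin \cite{CD} proved \eqref{fixed} for Wigner matrices whose entry law $\mu$ is symmetric and satisfies a Poincar\'e inequality. Anderson \cite{A} reduced the hypothesis to a finite fourth moment, which is necessary for corners of an infinite array \cite{BY}.

Later work allows deterministic matrices \cite{M,BeC}, sparse and inhomogeneous entries \cite{BBvH,BvH}, and, for Gaussian matrices and bounded degree, matrix coefficients of dimension $e^{o(n)}$ \cite{CGvH}. Quantitative estimates for Gaussian, unitary and permutation matrices \cite{CGP,BC,CGTvH} leave room for some growth of the degree, and Davis \cite{Da} studies moments of degree $c\log n$ of GUE matrices. To our knowledge, the range of degrees in which strong convergence holds has not been determined, even for the GUE.

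We determine it here for the Wigner model of \cite{CD} with $r\geq2$ matrices, assuming only that $\mu$ is centered with variance one. Let $\xi$ have law $\mu$ and put $\theta_n=\E\min(\xi^4,n^2)$. We prove (Theorem \ref{main}) that
\begin{equation}\label{ratio}
\frac{\|p_n(X_n)\|}{\|p_n(s)\|}\longrightarrow1
\end{equation}
in probability for every sequence of nonzero polynomials with $\deg p_n\le d_n$ if and only if
\begin{equation}\label{tail}
\lim_{t\to\infty}t^4\,\PP(|\xi|>t)=0
\end{equation}
and
\begin{equation}\label{degree}
r^{d_n}=o\big((n/\theta_n)^4\big).
\end{equation}
Condition \eqref{tail} is familiar from the study of one matrix \cite{BY,LY}. With a finite fourth moment, \eqref{degree} says that $4\log_rn-d_n\to+\infty$. For the laws of \cite{CD}, we also show that the critical degree is $4\log_rn-2\log_r\log n$ for almost sure convergence (Theorem \ref{as}), and $\log_rn+O(\log\log n)$ when the polynomial may depend on the matrices (Theorem \ref{unif}).

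The constant $4$ has a simple explanation. Conjugate $X_n^{(1)}$ by all words of length $c$, add the results, and subtract the lower order terms dictated by freeness. The polynomial obtained has degree $2c+1$ and its free norm is of order $r^{c/2}$. On matrices, however, it contains the scalar $r^cn^{-1}\Tr X_n^{(1)}$, which is of the same order when $r^{2c}=n^4$. Most of the work consists in showing that no polynomial fails earlier. The proof has four steps.

\medskip\noindent{\bf Step 1: An operator model.} We condition on the large entries and let $X_n$ act by multiplication on random vectors of low degree in the other entries. The part of $X_n$ which moves to a new vertex satisfies, once normalized, the exact relations of the free creation operators.

\medskip\noindent{\bf Step 2: A master inequality.} We expand $p$ in noncommutative Chebyshev polynomials and bound the error terms by the $\ell^2$ norm of its coefficients. The only large loss is a factor $\sqrt r$ for each edge that is created and then deleted.

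\medskip\noindent{\bf Step 3: A master equation.} A few terms of order $1/n$ survive this loss, and we compute them. They involve the fourth moment and sums of entries along cycles.

\medskip\noindent{\bf Step 4: Norms.} The master equation gives $\|p(X_n)\|$ up to these corrections. Their size yields both implications.

\medskip
Several ideas are borrowed. Replacing a random matrix by an operator on polynomials in its entries is the method of \cite{BKNPW}; see also \cite{Two}, and \cite{Sh} for matrices of creation operators. Chebyshev polynomials of Wigner matrices are used in \cite{FS}. The Wick formula and the norm inequality of Section 2 are variants of those in \cite{BKS} and \cite{H,Bo}. A correction of order $1/n$ carrying the fourth cumulant is central in \cite{CD}. We do not use the linearisation trick, nor \eqref{fixed}.

Section 2 fixes the notation. Section 3 contains Steps 1 and 2, Section 4 contains Step 3, and Section 5 contains Step 4 and the main theorem. Section 6 deals with uniform convergence.

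\section{Notations and preliminaries}
\begin{itemize}
\item The integer $r\ge2$ and the centered law $\mu$ of variance one are fixed. The matrices $X_n^{(i)}$ are Hermitian of size $n$. The $rn^2$ variables
$$\sqrt n\,(X_n^{(i)})_{xx},\qquad \sqrt{2n}\,\mathrm{Re}(X_n^{(i)})_{xy},\qquad \sqrt{2n}\,\mathrm{Im}(X_n^{(i)})_{xy}\quad(x<y),$$
called {\it coordinates}, are independent with law $\mu$. We often write $X=(X_1,\ldots,X_r)$. The matrices are {\it nested} if each $\sqrt nX_n^{(i)}$ is the upper left corner of a fixed infinite array.
\item The semicircular system is realized on the full Fock space over $\C^r$: $s_i$ is the $i$-th creation operator plus its adjoint, and $\tau$ is the vacuum state.
\item The letters $u,v,w,z$ denote words in $\{1,\ldots,r\}$. The length of $w$ is $|w|$ and its reversal is $\bar w$. For a tuple $T$ we put $T_w=T_{w_1}\cdots T_{w_{|w|}}$.
\item The Chebyshev polynomials are defined by $U_\emptyset=1$, $U_i(T)=T_i$ and
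$$U_{ijw}(T)=T_iU_{jw}(T)-\delta_{ij}U_w(T).$$
They form a basis of the noncommutative polynomials. For $p=\sum a_wU_w$ we put $\|p\|_2=(\sum|a_w|^2)^{1/2}$.
\item Constants $C$ depend only on $r$, $\mu$ and the parameter $\delta$ of Section 3, and $n$ is always large.
\end{itemize}
For two tuples $T,T'$ we have
\begin{equation}\label{tele}
U_w(T)-U_w(T')=\sum_{w=uiu'}U_u(T)\,(T_i-T_i')\,U_{u'}(T').
\end{equation}
Indeed, the two sides agree for $|w|\le1$, and both satisfy the recursion $\Delta_{ijw}=(T_i-T'_i)U_{jw}(T')+T_i\Delta_{jw}-\delta_{ij}\Delta_w$.

\begin{lemma}\label{free}
Let $L_1,\ldots,L_r$ be isometries with orthogonal ranges and $A_i=L_i^*$. Let $Y_i$ be self-adjoint with $Y_iL_j=0$ and $\|Y_i\|\le1/(2r)$, and put $\ts_i=L_i+Y_i+A_i$. Then
\begin{equation}\label{wick}
U_w(\ts)=\sum_{w=uvu'}L_uY_vA_{u'},
\end{equation}
and every polynomial $p$ satisfies $\|p(\ts)\|\le\|p(s)\|$ and
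\begin{equation}\label{haag}
\|p\|_2\le\|p(s)\|\le(\deg p+1)^3\|p\|_2.
\end{equation}
\end{lemma}
\pf Formula \eqref{wick} follows by induction from $A_iL_j=\delta_{ij}$ and $Y_iL_j=A_iY_j=0$. It applies to $s$ with $Y=0$, and shows that $U_w(s)$ maps the vacuum to the basis vector indexed by $w$. Hence $\tau(p(s))=a_\emptyset$ and $\|p\|_2^2=\tau(p(s)^*p(s))\le\|p(s)\|^2$.

Fix the lengths of $u,v,u'$. Since $L_u$ are isometries with orthogonal ranges and $\sum_v\|Y_v\|^2\le1$,
$$\Big\|\sum_{u,v,u'} a_{uvu'}L_uY_vA_{u'}\Big\|^2\le\sum_{u,u'}\Big\|\sum_va_{uvu'}Y_v\Big\|^2\le\|p\|_2^2.$$
So $\|p(\ts)\|\le(\deg p+1)^3\|p\|_2$, which completes \eqref{haag}. Applied to $(p^*p)^k$, this gives $\|p(\ts)\|^{2k}\le(2k\deg p+1)^3\|p(s)\|^{2k}$. Let $k\to\infty$. $\Box$

\medskip
Our counterexamples use the polynomials
\begin{equation}\label{test}
p_{c,z}=r^{-c/2}\sum_{|v|=c}U_{vz\bar v},\qquad 1=\|p_{c,z}\|_2\le\|p_{c,z}(s)\|\le7+|z|.
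\end{equation}
For the upper bound, apply \eqref{wick} with $Y=0$. If $|u|=j\le c$, the matrix $(a_{uu'})$ has orthogonal rows of norm $r^{-j/2}$, so the corresponding term has norm $r^{-j/2}$. The same holds if $|u'|=j\le c$, and each remaining term has norm at most one.

We shall often use Schur's test in the following form. Suppose that an operator on a direct sum is a sum of blocks of norm at most $a$, with at most $N_1$ blocks leaving and at most $N_2$ blocks entering each summand. Then its norm is at most $a\sqrt{N_1N_2}$.

\section{The operator model}
From now on we assume \eqref{tail}, except when proving its necessity. Then $\E|\xi|^3<\infty$, $0<\theta_1\le\theta_n\le C\log n$, and for $t\ge1$,
\begin{equation}\label{mom}
\E|\xi|^k1_{|\xi|>t}\le Ct^{k-4}\ \ (k=0,1,2),\qquad \E|\xi|^k1_{|\xi|\le t}\le Ct^{k-4}\ \ (k=6,8).
\end{equation}

\subsection{Large entries}
Fix $0<\delta\le1/100$, with $\delta=1/100$ unless otherwise stated. Put $K=n^{1/2-\delta}$ and $\eps_0=1/(4r^2)$. An {\it edge} is a pair $e=\{x,y\}$ of vertices in $\{1,\ldots,n\}$; it is a loop if $x=y$. Let $\eta_e$ be the largest modulus of its coordinates in the $r$ matrices. The edge is {\it heavy} if $\eta_e>K$, and {\it light} otherwise. Let $\GG_n$ be the event that there are at most $n^{5\delta}$ heavy edges, that none is a loop, that they are pairwise disjoint, and that $\max_e\eta_e\le\eps_0\sqrt n$.

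\begin{lemma}\label{good}
We have $\PP(\GG_n)\to1$. If the matrices are nested and $\E\xi^4<\infty$, then almost surely $\GG_n$ holds for large $n$. If $\E|\xi|^7<\infty$, then almost surely there is no heavy edge for large $n$.
\end{lemma}
\pf An edge is heavy with probability at most $Cn^{-2+4\delta}$. Therefore
$$\PP(\GG_n^c)\le C\big(n^{-\delta}+n^{-1+8\delta}+n^2\,\PP(|\xi|>\eps_0\sqrt n)\big)\longrightarrow0.$$
In the nested case, treat all $n\in(2^{k-1},2^k]$ at once, using the edges of size $2^k$ and the thresholds of size $2^{k-1}$. The resulting bounds are summable in $k$ when $\E\xi^4<\infty$. The last assertion follows from $\sum_nn^2K^{-7}<\infty$. $\Box$

\medskip
We condition on the set of heavy edges and on their coordinates, and assume that $\GG_n$ holds. We write $\PP'$ and $\E'$ for the conditional law and expectation. All estimates will be uniform in the conditioning data. The light coordinates are independent, with a common law of mean $O(K^{-3})$ and variance $\sigma^2=1+O(K^{-2})$. Thus
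\begin{equation}\label{split}
X_i=\frac{\sigma}{\sqrt n}\,(\zeta^i_{xy})_{x,y}+H_i+M_i.
\end{equation}
Here $H_i$ contains the heavy entries, $M_i$ is deterministic with entries $O(n^{-2+3\delta})$, and $\zeta^i_{xy}=\overline{\zeta^i_{yx}}$ vanishes on heavy edges. On a light edge the variables $\zeta^i_{xy}$, $1\le i\le r$, are independent and centered, with
$$\E'|\zeta^i_{xy}|^2=1,\quad \E'|\zeta^i_{xy}|^4\le C\theta_n,\quad|\zeta^i_{xy}|\le CK,\quad \E'(\zeta^i_{xy})^2=0\ \mbox{ if }x\ne y.$$
Choose a vertex $o$ lying on no heavy edge. Let $V_0$ consist of $o$ and the endpoints of the heavy edges.

\subsection{Decomposition of $X_n$}
For a light edge $e$, let $\KK_e$ be the space of centered square integrable functions of its coordinates. A {\it state} is a pair $(x,S)$, where $x$ is a vertex and $S$ is a set of light edges. By independence,
$$\HH:=\C^n\otimes L^2(\PP')=\bigoplus_{(x,S)}\Big(\C\mathbf e_x\otimes\bigotimes_{e\in S}\KK_e\Big).$$
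Let $\HH_m$ be the sum of the terms with $|S|\le m$, and let $\|T\|_{[m]}$ be the norm of the restriction of $T$ to $\HH_m$. Random matrices and random scalars act on $\HH$ by multiplication.

\begin{lemma}\label{moment}
If the entries of a matrix $F$ are polynomials of degree at most $\ell$ in the light coordinates, then $\E'\|F\|^{2k}\le n\|F\|_{[k\ell]}^{2k}$ for every integer $k\geq1$. If $F$ is scalar, the factor $n$ can be omitted.
\end{lemma}
\pf Both $F$ and $F^*$ map $\HH_m$ into $\HH_{m+\ell}$, so $\|F^*\|_{[m]}\le\|F\|_{[m+\ell]}$. Now $\E'\Tr(F^*F)^k=\sum_x\|\cdots F^*F(\mathbf e_x\otimes1)\|^2$, with $k$ alternating factors. In the scalar case one term of the sum suffices. $\Box$

\medskip
The entry $\zeta^i_{yx}$ moves the vertex from $x$ to $y$ and acts on the edge $e=\{x,y\}$. If $e\notin S$, it {\it creates} $e$, with the factor $\zeta^i_{yx}\in\KK_e$. If $e\in S$, it is the sum of two blocks. One {\it deletes} $e$, replacing its factor $\phi$ by the number $\E'[\zeta^i_{yx}\phi]$. The other is {\it neutral} and applies $Q\zeta^i_{yx}Q$, where $Q$ is the projection onto $\KK_e$. Let $Q'$ be the projection onto the orthogonal complement in $\KK_e$ of the centered coordinates. The bounds on $\zeta$ and H\"older's inequality give
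\begin{equation}\label{neutral}
\|Q'\zeta^i_{yx}Q'\|\le CK,\qquad\|Q\zeta^i_{yx}Q-Q'\zeta^i_{yx}Q'\|\le C\sqrt{\theta_n}.
\end{equation}

Let $V(S)$ be the set of endpoints of the edges of $S$, and put
$$W=W(x,S)=V_0\cup V(S)\cup\{x\},\qquad\kappa=\sigma\,(1-|W|/n)^{1/2}.$$
We regard $\kappa$ as a diagonal operator. A {\it leaf} of $S$ is a vertex outside $V_0$ which lies on exactly one edge of $S$, this edge not being a loop. A creation arrives at a leaf if and only if $y\notin W$. We split \eqref{split} as
$$X_i=\ts_i+B_i+N_i,\qquad\ts_i=L_i+Y_i+A_i,$$
with the following definitions.
\begin{itemize}
\item $L_i$ is the sum of the creations with $y\notin W$, with amplitude $(n-|W|)^{-1/2}$ in place of $\sigma/\sqrt n$. Its adjoint $A_i$ vanishes unless the current vertex is a leaf, and then deletes the edge at this leaf.
\item $Y_i=H_i+Y_i'$, where $Y_i'$ consists of the neutral blocks $\sigma n^{-1/2}Q'\zeta^i_{yx}Q'$.
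\item $B_i$ consists of the creations with $y\in W$, the deletions adjoint to them, and the remaining part of the neutral blocks.
\item $N_i=L_i(\kappa-1)+(\kappa-1)A_i+M_i$.
\end{itemize}
We also need a part $B^\flat$ of $B$. It keeps the neutral blocks, the creations whose target lies in $V(S)\cup\{x\}$ or is joined to $V(S)$ by a heavy edge, and the adjoints of these creations.

For any of these tuples $T$, let $|T|$ be the nonnegative matrix, indexed by states, whose entries are the maxima over $i$ of the norms of the blocks of $T_i$. Write $[T]_m$ for the norm of $|T|$ on vectors supported by states with $|S|\le m$. Then $\|T_i\|_{[m]}\le[T]_m$. Put $\rho=n^{-1/2+6\delta}$.

\begin{lemma}\label{steps}
For $1\le m\le n^{o(1)}$ we have $A_iL_j=\delta_{ij}$ on $\HH_m$, $Y_iL_j=0$, and
$$[L]_m,[A]_m\le1,\qquad[Y]_m\le\frac1{2r^2},\qquad[B]_m\le\rho,\qquad[N]_m\le\rho^2,$$
$$[Y']_m\le Cmn^{-\delta},\qquad[B^\flat]_m\le Cm\sqrt{\theta_n/n}.$$
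For words and polynomials $g$ of degree $O(\log^2n)$, formula \eqref{wick} holds on $\HH_m$, and
\begin{align}
\|g(\ts)\|_{[m]}&\le\|g(s)\|,\label{temp}\\
\|U_w(X)-U_w(\ts)\|_{[m]}&\le n^{-1/3},\label{word}\\
\|g(\ts)_{oo}-\tau(g(s))\|_{[m]}&\le Cmn^{-\delta}\|g\|_2.\label{root}
\end{align}
Here $T_{oo}$ is the compression of $T$ to $\mathbf e_o\otimes L^2(\PP')$.
\end{lemma}
\pf A state whose vertex is a leaf is reached by $L$ from exactly one state. Together with the orthonormality of the $\zeta^i_{yx}$, this shows that $A_iL_j=\delta_{ij}$ and that $|L|$ is an isometry. After an $L$ step the vertex is outside $V_0$ and its only edge carries a factor killed by $Q'$, so $Y_iL_j=0$. The other bounds on $[\,\cdot\,]_m$ follow from Schur's test and \eqref{neutral}. We use here that the heavy edges are disjoint, that $|W|\le Cn^{5\delta}$, and that $|\kappa-1|\le Cn^{-1+5\delta}$.

To apply Lemma \ref{free}, put $m'=m+\deg g$. In $\HH_{m'}$, replace the top level $\HH_{m'}\ominus\HH_{m'-1}$ by its tensor product with the full Fock space, identifying it with the vacuum component. Let $L_i$ act there as the $i$-th creation operator, and extend $Y_i$ by zero. The hypotheses of Lemma \ref{free} now hold, and $g(\ts)$ is unchanged on $\HH_m$. This proves \eqref{wick} and \eqref{temp}.

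Iterating \eqref{tele}, with $R=B+N$, we get
\begin{equation}\label{dyson}
U_w(X)=\sum_{k\ge0}\ \sum_{w=u_0i_1u_1\cdots i_ku_k}U_{u_0}(\ts)R_{i_1}U_{u_1}(\ts)\cdots R_{i_k}U_{u_k}(\ts).
\end{equation}
The terms with $k\ge1$ have total norm at most $\sum_{k\geq1}(|w|+1)^{4k+3}(2\rho)^k$, whence \eqref{word}. Finally, $A_i$ and $H_i$ vanish on $\mathbf e_o\otimes L^2(\PP')$. So for $w\ne\emptyset$ the operator $U_w(\ts)_{oo}=(Y_w)_{oo}$ has norm at most $(2r)^{1-|w|}[Y']_m$. Summing over $w$ gives \eqref{root}. $\Box$

\subsection{Master inequality}
A {\it pattern} is a sequence $T^1\cdots T^\ell$ of symbols from $\{L,A,Y,B,N\}$. Time runs from right to left. Expanded in blocks, the operator
$$\sum_{|w|=\ell}a_wT^1_{w_1}\cdots T^\ell_{w_\ell}$$
is a sum over {\it histories}, that is, sequences of $\ell+1$ states. A {\it contraction} of a history is a pair consisting of an $L$ step creating an edge and an $A$ step deleting it, with no step along that edge in between. There are at most $\ell/2$ contractions.

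\begin{lemma}\label{MI}
Let $t$ be the number of symbols $Y,B,N$ in the pattern. The sum over any set of histories with at most $c$ contractions has norm on $\HH_m$ at most
$$r^{c/2}\,r^{3t/2}\,\|a\|_2\prod_{j=1}^\ell[T^j]_{m+\ell}.$$
In $[T^j]_{m+\ell}$ one may keep only the blocks used by these histories at position $j$.
\end{lemma}
\pf Fix a history. If an edge is deleted and later created again, regard its two lives as different tensor factors. The product of the blocks is then a scalar times a tensor product of operators, one for each life.

Fix the letters of the $t$ steps $Y,B,N$, and those of the $L$ and $A$ steps belonging to a life visited by one of them. This concerns at most $3t$ letters. Let $a'$ be the corresponding slice of $a$. Every other letter creates a factor which stays untouched until the end, or deletes an untouched initial factor, or belongs to a contraction. Apart from amplitudes, the first two kinds involve vectors which are orthonormal in the letter, and a contraction gives $\delta_{ij}$ or $0$. The sum over these letters is therefore an operator of Hilbert--Schmidt norm at most $r^{c/2}\|a'\|_2$, times the amplitudes.

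By the Cauchy--Schwarz inequality, $\sum\|a'\|_2\le r^{3t/2}\|a\|_2$. The history thus contributes a block of norm at most $r^{c/2+3t/2}\|a\|_2$ times the product of the relevant entries of the $|T^j|$. To conclude, sum over histories and recall that the norm of a block operator is at most that of any scalar matrix dominating the norms of its blocks. $\Box$

\subsection{Sums along cycles}
Put $J=\lfloor\sqrt{\log n}\rfloor$. For a word $z$ of length $k\ge1$ and a tuple $\gamma=(y_0,\ldots,y_{k-1})$ of distinct vertices outside $V_0$, let
$$\zeta^z_\gamma=\zeta^{z_1}_{y_0y_1}\zeta^{z_2}_{y_1y_2}\cdots\zeta^{z_k}_{y_{k-1}y_0},$$
with the expectation subtracted when $k=2$. Put $Z_z=n^{-k/2}\sum_\gamma\zeta^z_\gamma$. Let $D_z$ be the operator which, on the state $(x,S)$, multiplies by the same sum restricted to those $\gamma$ which avoid $W(x,S)$.

\begin{lemma}\label{cycles}
Let $1\le k=|z|\le J$ and $m=O(\log^4n)$. Then
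\begin{equation}\label{Dnorm}
\Big\|\sum_{|z|=k}b_zD_z\Big\|_{[m]}\le C\sqrt{\theta_n(m+k)}\,\|b\|_2.
\end{equation}
The operator $D_z$ commutes with $Y_i$. The operators $[D_z,L_i]$, $[D_z,A_i]$ and $Z_z-D_z-D_{\bar z}^*$ have norm at most $n^{-\delta+o(1)}$ on $\HH_m$.
\end{lemma}
\pf Each $\gamma$ gives a block of norm at most $C\sqrt{\theta_n}\,n^{-k/2}\|b\|_2$. At most $n^k$ blocks leave a state. At most $2(m+k)$ enter a state, since $\gamma$ becomes a connected component and is determined by its first oriented edge. Schur's test gives \eqref{Dnorm}.

A $Y$ step does not change $W$, so $Y_i$ commutes with $D_z$. The products $L_iD_z$ and $D_zL_i$ have the same blocks, up to factors $1+O(k/n)$. The same holds for $A_iD_z$ and $D_zA_i$, except that in the latter $\gamma$ may contain the leaf just left. Of these extra blocks, at most $kn^{k-1}$ leave and at most $2k(m+k)$ enter each state, so their sum has norm at most $n^{-1+o(1)}$.

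Now expand multiplication by $Z_z$, first for $k\ne2$. Fix which edges of $\gamma$ are created, deleted and neutral, and let $k_+,k_-,k_0$ be their numbers. There are $3^k=n^{o(1)}$ choices. Each block has norm at most $n^{-(k_++k_-)/2}(Cn^{-\delta})^{k_0}$. The endpoints of an edge which is not created lie in $V(S)$, and $(2m+2k)^k=n^{o(1)}$. So at most $n^{k_++o(1)}$ blocks leave a state, and at most $n^{k_+-1+o(1)}$ if $0<k_+<k$. The same holds for entering blocks, with $k_-$. Hence the mixed choices contribute at most $n^{-1/2+o(1)}$, and $k_0=k$ contributes at most $n^{-\delta+o(1)}$. The choice $k_+=k$ gives $D_z$, plus the tuples meeting $V(S)\cup\{x\}$. There are $n^{k-1+o(1)}$ of these at most, and they contribute at most $n^{-1/2+o(1)}$. The choice $k_-=k$ is the adjoint of the same choice for $\bar z$.

For $k=2$ there is a single edge. Its neutral block has norm at most $CK^2/n=Cn^{-2\delta}$, and its creation and deletion are treated as above. $\Box$

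\section{The master equation}
\subsection{The terms of order $1/n$}
For a nonempty word $z$, put $\alpha_z=\sigma^2\Tr H_z+\beta_z$, where
$$\beta_{ij}=\delta_{ij}\big(n(\sigma^2-1)-\sigma^2\big),\qquad \beta_{hijk}=\sigma^2\big(\delta_{hk}\delta_{ij}+(\E'|\zeta|^4-2)1_{h=i=j=k}\big),$$
and $\beta_z=0$ for other lengths. Here $\zeta$ is a light off-diagonal variable. Let $|\alpha|=\sup_k(\sum_{|z|=k}|\alpha_z|^2)^{1/2}$.

Consider a deterministic polynomial
\begin{equation}\label{setting}
p=\sum_{|w|\le d}a_wU_w,\qquad\|p\|_2\le1,\qquad\lambda:=r^{d/4}/n\le1.
\end{equation}
For $z\ne\emptyset$ put $b^c_{u,z,u'}=\sum_{|v|=c}a_{uvz\bar vu'}$. Define a polynomial $q$ and a random matrix $\CC$ by
\begin{equation}\label{defq}
q=\frac1n\sum_{c\ge5}\sum_{u,z,u'}b^c_{u,z,u'}\,\alpha_z\,U_{uu'},\qquad
\CC=\frac1n\sum_{c\ge5}\sum_{|uzu'|\le J}b^c_{u,z,u'}\,Z_z\,U_{uu'}(X).
\end{equation}
Fix the three lengths of $u,z,u'$, with sum $j$. The corresponding array $b^c$ has $\ell^2$ norm at most $r^{c/2}$, and it vanishes unless $2c+j\le d$. Thus
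\begin{equation}\label{bsum}
\frac1n\sum_c\|b^c\|_2\le C\lambda\,r^{-j/4}.
\end{equation}
Since $r\ge2$, \eqref{haag} and \eqref{bsum} give
\begin{equation}\label{qnorm}
\|q(s)\|\le C\lambda|\alpha|\sum_j(j+1)^5r^{-j/4}\le C\lambda|\alpha|.
\end{equation}

We call an operator {\it negligible} if, for $m=O(\log^4n)$, its norm on $\HH_m$ is eventually smaller than every negative power of $\log n$, uniformly in $p$.

\begin{theorem}\label{ME}
Under \eqref{setting}, the operator $p(X)-(p+q)(\ts)-\CC$ is negligible.
\end{theorem}
\pf Insert \eqref{wick} into \eqref{dyson}. We obtain a sum over patterns, in which the symbols $B,N$ separate segments of the form $L\cdots L\,Y\cdots Y\,A\cdots A$, any run being possibly empty. There are at most $2^k(d+1)^{3k+3}$ patterns with $k$ symbols $B,N$. Give $B$ weight one and $N$ weight two. The patterns of weight zero sum to $p(\ts)$. In Lemma \ref{MI} the $Y$ steps cost nothing, because $r^{3/2}[Y]_m\le1$. Also $r^{c/2}\le r^{d/4}\le n$ for every history.

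\medskip\noindent{\bf Step 1: Reduction to one core.}
By Lemma \ref{MI}, the patterns of weight at least three contribute at most $n^{1+o(1)}\rho^3$. The histories of weight one or two with at most four contractions contribute at most $n^{o(1)}\rho$. Any set of histories of these kinds is negligible.

No history has consecutive steps $L,L,B,A$ in time order. Indeed, after two $L$ steps, $B$ either creates an edge towards $W$ or returns to the previous vertex, which lies on two edges. It does not arrive at a leaf. By taking adjoints, $L,B,A,A$ is impossible too. So a history of weight one has at most one contraction.

Suppose that there are two steps $B$, with an $A$ step between them. The $L$ run before the first $B$ then has length at most one. The $L$ run before the second $B$ gives at most one contraction. So there are at most two contractions. By symmetry, the same holds if there is an $L$ step between them.

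It remains to consider histories with at least three contractions and with pattern
$$(L\cdots L\,Y\cdots Y)\ A^{h'}\,\Gamma\,L^{h}\ (Y\cdots Y\,A\cdots A),\qquad h,h'\ge3,$$
where the {\it core} $\Gamma$ is $N$ or $BY^jB$ with $j\ge0$.

\medskip\noindent{\bf Step 2: The possible cores.}
Let the run $L^h$ start at $x_0$, visit the new vertices $x_1,\ldots,x_h$ and create the edges $e_k=\{x_{k-1},x_k\}$. We ignore histories which contribute zero, using two rules.
\begin{itemize}
\item[(V1)] An edge other than a loop cannot be created and, at its next visit, deleted in the same direction. This is because $\E'\zeta^i_{yx}\zeta^j_{yx}=0$.
\item[(V2)] Two consecutive visits to an edge cannot be a creation followed by a $Y'$ step, or a $Y'$ step followed by a deletion.
\end{itemize}

If $\Gamma=N$ and a block of $M$ is used, both of its vertices lie in $V(S)$. Such blocks have total norm $O(mn^{-2+3\delta})$, so these histories are negligible. Otherwise $N$ is $L(\kappa-1)$ or $(\kappa-1)A$.

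Let $\Gamma=BY^jB$. The first $B$ leaves a leaf, so it is neutral or a creation. The second arrives at a leaf, so it is neutral or a deletion.

Suppose that the first $B$ is neutral. It moves along $e_h$ to $x_{h-1}$, and by (V2) any $Y$ steps are $Y'$ steps along $e_h$. To arrive at a leaf, the second $B$ either returns to $x_h$ by a neutral step, or deletes $e_{h-1}$ and leaves $e_h$ as a separate component. The histories whose second $B$ is neutral are the adjoints of these.

Suppose now that the first $B$ creates $f=\{x_h,y\}$ and the second deletes an edge $f'$. There are three cases.
\begin{enumerate}
\item $f'=f$. The $Y$ steps form a closed walk at $y$, and the second $B$ returns to $x_h$.
\item $f'\ne f$ and $y=x_k$ with $1\le k\le h$. There is no $Y$ step by (V2), and $f'=e_k$ by (V1). The cycle or loop on $x_k,\ldots,x_h$ is left as a separate component, and the $A$ run goes back along $e_{k-1},e_{k-2},\ldots$
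\item $f'\ne f$ and $y\notin\{x_1,\ldots,x_h\}$. To make a contraction the walk must return to this set, through $e_1$ or $f$. By (V1) and (V2) it does so by an $A$ step from $y$ along $f$. Hence $y\notin V_0$, and all the edges at $y$ are deleted by the second $B$ or by the $A$ run. By (V2) there is no $Y$ step. Thus $f'$ is deleted from $y$, which is one of the leaves left by the $A$ run. This history is the adjoint of one from case 2.
\end{enumerate}

In every core containing a $Y'$ step, both $B$ steps belong to $B^\flat$. In case 1 this holds because the first $Y'$ step uses an edge other than $f$, at $y$ or at its partner on a heavy edge. Split these histories according to the position of that step. Lemma \ref{MI} bounds their sum by $n\cdot n^{-1-\delta+o(1)}$, so we discard them.

Each remaining history contains an {\it excursion} of one of the following types. It starts and ends at the same vertex, and we take its depth $c$ as large as the two runs allow.
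\begin{center}
\begin{tabular}{lll}
(a)&$A^c[AN]L^c$, \ $A^c[NL]L^c$, \ $A^c[BB]L^c$&one edge is created and deleted,\\
(b)&$A^c[ABBL]L^c$&both $B$ steps are neutral,\\
(c)&$A^{c-1}B[H\cdots H]BL^{c-1}$&case 1 with $j\ge1$,\\
(d)&$A^{c-1}B[BL\cdots L]L^c$&a loop, edge or cycle is left,\\
(e)&the adjoints of (d).&
\end{tabular}
\end{center}
Write $w=uvzv'u'$, where $z$ occupies the brackets, $|v|=|v'|=c$, and $u,u'$ lie outside the excursion. The number of contractions is $c$ or $c-1$, so we may keep exactly the excursions with $c\ge5$. In types (d) and (e) both $B$ steps belong to $B^\flat$. If $|uzu'|>J$, then $r^{c/2}\le nr^{-J/4}$, so these two types contribute at most $r^{-J/4}(\log n)^C$. We therefore keep them only when $|uzu'|\le J$.

\medskip\noindent{\bf Step 3: Summation.}
To type (a) we add the term whose bracket is $(\kappa-1)A_iL_j(\kappa-1)$. It has weight four and is negligible. In $[BB]$ the target can be any vertex of $W$ except the neighbour of the current leaf. The brackets of type (a) thus add up to
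$$\delta_{ij}\Big(2(\kappa-1)+(\kappa-1)^2+\frac{\sigma^2}{n}(|W|-1)\Big)=\frac{\beta_{ij}}n.$$
The bracket of type (b), for $z=hijk$, equals
$$\frac{\sigma^2}n\Big(\E'\big[\bar\zeta^h\zeta^i\bar\zeta^j\zeta^k\big]-\delta_{hi}\delta_{jk}\Big)=\frac{\beta_{hijk}}n.$$
In type (c), summing $B_iH_zB_j$ over the closed walks gives $\delta_{ij}\sigma^2n^{-1}\Tr H_z$. Since $A_iL_j=\delta_{ij}$, the excursions (a), (b), (c) add up to the scalar $\delta_{v',\bar v}\,\alpha_z/n$.

In type (d), fix the tuple $\gamma$ left behind, which avoids the initial set $W$. It carries the factor $\zeta^z_\gamma$. Each of the $2c+|z|$ steps has amplitude $n^{-1/2}(1+O(n^{-1+5\delta}))$. Each of the $c-1$ intermediate vertices has $n(1+O(n^{-1+5\delta}))$ possible values. So these excursions add up to $\delta_{v',\bar v}\,n^{-1}D_z\,\omega$, where $\omega=1+O(n^{-1/2})$ depends only on $c$, $|z|$ and $|W|$. Type (e) gives $\delta_{v',\bar v}\,n^{-1}\omega D^*_{\bar z}$.

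Consider finally the patterns on $u$ and $u'$. By maximality of $c$, the excursion does not have $A$ on its left and $L$ on its right. If it has $Y$ on its left and $L$ on its right, or $A$ on its left and $Y$ on its right, the term vanishes, since the sums just computed commute with $Y$. The other possibilities are exactly the patterns $L\cdots L\,Y\cdots Y\,A\cdots A$ on the word $uu'$, each occurring once. By \eqref{wick}, types (a), (b), (c) give $q(\ts)$.

In types (d) and (e), after summation over $v$, there are $n^{o(1)}$ terms, with coefficients $|b^c_{u,z,u'}|/n\le1$. By Lemma \ref{cycles} we can replace $\omega$ by $1$, move $D_z+D_{\bar z}^*$ to the left, and replace it by $Z_z$. By \eqref{word} we can then replace $U_{uu'}(\ts)$ by $U_{uu'}(X)$. The total error is at most $n^{-\delta+o(1)}$, and the result is $\CC$. $\Box$

\subsection{Estimation of $\alpha$}
Here $\alpha$ is regarded as a function of the heavy edges, set to zero outside $\GG_n$. Let $\alpha^0$ be the indicator function of the words $iiii$.

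\begin{lemma}\label{alpha}
The sequence $\theta_n^{-1/2}\,|\alpha-\frac12\theta_n\alpha^0|$ is bounded in probability. We always have $|\alpha|\le Cn^{5\delta}$. If $\E|\xi|^7<\infty$ and there is no heavy edge, then $|\alpha|\le C$.
\end{lemma}
\pf On $\GG_n$ we have $|\Tr H_z|\le2n^{5\delta}\eps_0^{|z|}$, and $n|\sigma^2-1|\le Cn^{2\delta}$. This gives the second assertion. With seven moments $\sigma^2-1=O(K^{-5})$, which gives the third.

On $\GG_n$ the trace $\Tr H_z$ vanishes for odd $|z|$. For even $|z|$ it coincides with a sum of independent terms indexed by the off-diagonal edges. Each term is $n^{-|z|/2}1_{K<\eta_e\le\sqrt n}$ times a form of degree $|z|$ in the coordinates of $e$. We estimate these sums with \eqref{mom}.

For $z=ij$ the mean is $\delta_{ij}n(1-\sigma^2)+O(1)$ and the variance is $O(\theta_n)$. In $\alpha_{ij}$ the mean cancels $\beta_{ij}$ up to $O(1)$. For $|z|=4$ the variance is $O(1)$. All monomials other than fourth powers of one coordinate are integrable, so the mean is $\frac12\alpha^0_z\,\E\xi^41_{K<|\xi|\le\sqrt n}+O(1)$. Also $\beta_z=\frac12\alpha^0_z\,\E\xi^41_{|\xi|\le K}+O(1)$, and the two add up to $\frac12\theta_n\alpha^0_z+O(1)$. For $|z|\ge6$,
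$$|\Tr H_z|\le2\eps_0^{|z|-6}\,n^{-3}\sum_e\eta_e^61_{\eta_e\le\sqrt n}.$$
The expectation of $n^{-3}\sum_e\eta_e^61_{\eta_e\le\sqrt n}$ is bounded, and $\sqrt r\,\eps_0<1$. $\Box$

\section{The norm of $p(X_n)$}
An event holds {\it with overwhelming probability} if the $\PP'$-probability of its complement is eventually smaller than every negative power of $n$. By Lemma \ref{moment} with $k=\lceil\log n\rceil$, a negligible random scalar of degree $O(\log^2n)$ is, with overwhelming probability, smaller in modulus than any given negative power of $\log n$.

\subsection{Estimation of $\|\CC\|$}
\begin{proposition}\label{Cbound}
Under \eqref{setting}, for $1\le t\le2\log n$,
$$\PP'\big(\|\CC\|>C\lambda\sqrt{t\,\theta_n}\big)\le e^{-t}+n^{-2}.$$
\end{proposition}
\pf Let $\deg g\le j\le J$ and $\|g\|_2=1$, and put $k=r^{2J}=n^{o(1)}$. By \eqref{haag}, \eqref{temp} and \eqref{word}, $\|g(X)\|_{[kJ]}\le2(j+1)^3$. Lemma \ref{moment} gives $\PP'(\|g(X)\|>4(j+1)^3)\le n4^{-k}$. These $g$ have a $\frac12$-net with at most $5^{4r^J}$ elements. So with overwhelming probability $\|g(X)\|\le8(\deg g+1)^3\|g\|_2$ for all $g$ of degree at most $J$. On this event,
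$$\|\CC\|\le\Theta:=\frac8n\sum(j+1)^3\Big(\sum_{u,u'}\Big|\sum_zb^c_{u,z,u'}Z_z\Big|^2\Big)^{1/2}.$$
The outer sum is over $c$ and the three lengths of $u,z,u'$, whose sum is $j\le J$.

Now take $k=\lceil t\rceil$. By Lemmas \ref{moment} and \ref{cycles}, a sum $\sum_zb_zZ_z$ over words of one length at most $j$ has $L^{2k}$ norm at most $C\sqrt{kj\theta_n}\,\|b\|_2$. Minkowski's inequality and \eqref{bsum} give $\|\Theta\|_{L^{2k}}\le C\lambda\sqrt{k\theta_n}$. Markov's inequality concludes. $\Box$

\subsection{The two inequalities}
\begin{proposition}\label{norm}
Assume \eqref{setting}, fix $\eps>0$, and put $f=p+q$ and $\nu=\|f(s)\|$. With overwhelming probability,
\begin{equation}\label{two}
\big|\,\|p(X)-\CC\|-\nu\,\big|\le\eps(1+\nu)
\end{equation}
and
\begin{equation}\label{entry}
\Big|p(X)_{oo}-\tau(f(s))-\frac1n\sum_{c\ge5}\sum_{|z|\le J}b^c_{\emptyset,z,\emptyset}Z_z\Big|\le\eps(1+\nu).
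\end{equation}
\end{proposition}
\pf Put $F=p(X)-\CC$. Its entries have degree at most $d=O(\log n)$.

{\it First inequality.} Theorem \ref{ME} and \eqref{temp} give $\|F\|_{[m]}\le\nu+o(1)$ for $m=O(\log^4n)$. Lemma \ref{moment} with $k=\lceil\log^2n\rceil$ gives the upper bound in \eqref{two}.

{\it Second inequality.} We may assume $\nu\ge\eps$. Put $k=2\lceil\log n\rceil$ and $g=\nu^{-2k}(f^*f)^k$, so that $\|g\|_2\le1$. Replacing the factors one at a time, we see from Theorem \ref{ME} and \eqref{temp} that $\nu^{-2k}(F^*F)^k-g(\ts)$ is negligible. By \eqref{root}, so is the random scalar $\nu^{-2k}((F^*F)^k)_{oo}-\tau(g(s))$. On the other hand, \eqref{haag} gives
$$\tau(g(s))=\big\|\nu^{-k}(f^*f)^{k/2}\big\|_2^2\ge(kd+1)^{-6}.$$
Hence $\|F\|^{2k}\ge\frac12(kd+1)^{-6}\nu^{2k}$ with overwhelming probability, that is, $\|F\|\ge(1-o(1))\nu$.

Finally, $(F_{oo}-\tau(f(s)))/(1+\nu)$ is negligible by Theorem \ref{ME} and \eqref{root}. The terms of $\CC_{oo}$ with $uu'\ne\emptyset$ have a negligible sum, by \eqref{word}, \eqref{root} and Lemma \ref{cycles}. This proves \eqref{entry}. $\Box$

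\subsection{The main theorem}
\begin{theorem}\label{main}
Let $r\ge2$, let $\mu$ be any centered law of variance one, and let $d_n\ge1$ be integers. The following are equivalent.
\begin{enumerate}
\item For every deterministic sequence of nonzero polynomials with $\deg p_n\le d_n$, the ratio $\|p_n(X_n)\|/\|p_n(s)\|$ tends to $1$ in probability.
\item $t^4\,\PP(|\xi|>t)\to0$ as $t\to\infty$, and $r^{d_n}=o\big((n/\theta_n)^4\big)$.
\end{enumerate}
If $\E\xi^4<\infty$, they are therefore equivalent to $r^{d_n}=o(n^4)$.
\end{theorem}
\pf Assume 2, normalize $\|p_n(s)\|=1$ and take $d=d_n$. Then $\lambda\theta_n\to0$ and \eqref{setting} holds. By \eqref{qnorm} and Lemma \ref{alpha}, $\|q(s)\|\to0$ in probability. By Proposition \ref{Cbound}, $\|\CC\|\to0$ in probability. Lemma \ref{good} and \eqref{two} give 1.

Assume 1. Suppose that $t^4\PP(|\xi|>t)$ stays bounded below along a sequence $t\to\infty$, and take $n=\lfloor t^2/18\rfloor$. With probability bounded below, some entry of $X^{(1)}_n$ has modulus at least $3$. This contradicts $\|X_n^{(1)}\|\to2$, so \eqref{tail} holds. Suppose now that $r^{d_n/4}\theta_n/n$ is bounded below along a subsequence, to which we restrict. Since $\theta_n$ is nondecreasing, there are two cases.

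\medskip\noindent{\it Case 1: $\theta_n$ is bounded.} Take $p=p_{c,1}$ from \eqref{test}, with $c$ maximal such that $d:=2c+1\le\min(d_n,4\log_rn)$, and put $\lambda'=r^{c/2}/n$. The only term with $|z|=1$ in \eqref{entry} is $\lambda'Z_1$, where $Z_1=n^{-1/2}\sum_{y\notin V_0}\zeta^1_{yy}$. Under $\PP'$ it is independent of the other terms, which involve no loop, and $\tau(f(s))$ is a constant. By Lemmas \ref{good} and \ref{alpha} and by \eqref{qnorm}, the conditioning data satisfy $\GG_n$ and $\nu\le C$ with probability at least $\frac12$. Apply the Berry--Esseen theorem to $Z_1$, conditionally on the other terms. With $\mathcal N$ standard Gaussian, we get
\begin{equation}\label{BE}
\PP\big(\|p(X)\|\ge\lambda't-1\big)\ge\tfrac12\,\PP(\mathcal N\ge t)-Cn^{-1/2}\qquad(t>0).
\end{equation}
As $\lambda'$ is bounded below and $\|p(s)\|\le8$, a large fixed $t$ contradicts 1.

\medskip\noindent{\it Case 2: $\theta_n\to\infty$.} Take $p=p_{c,1111}$, with $c$ maximal such that $d:=2c+4\le\min(d_n,4\log_r(n/\theta_n))$. Then $\lambda\theta_n$ is bounded above and below. Let $q^0$ be given by \eqref{defq} with $\frac12\theta_n\alpha^0$ in place of $\alpha$, and let $g$ consist of its terms with $|uu'|\le J$. These polynomials are deterministic. By \eqref{bsum}, for some $\eps_1>0$,
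$$\|g(s)\|\le C,\qquad\|(q^0-g)(s)\|\to0,\qquad\tau(g(s))=\frac{\theta_nr^{c/2}}{2n}\ge\eps_1.$$
Fix an integer $k\ge0$. We apply the preceding results to $p+kg$, divided by a constant. The contribution of $kg$ to the correction $q$ tends to zero in norm, by \eqref{qnorm} and $\deg g\le J$. Since $\lambda\sqrt{\theta_n}\to0$, Lemma \ref{alpha} and Propositions \ref{Cbound} and \ref{norm} show that
$$\|(p+kg)(X)\|-\|(p+(k+1)g)(s)\|\longrightarrow0\quad\mbox{in probability.}$$
Assertion 1 then forces $\|(p+(k+1)g)(s)\|=\|(p+kg)(s)\|+o(1)$. Hence $\|(p+kg)(s)\|\le11+o(1)$ for every fixed $k$. This is impossible for large $k$, because $\tau((p+kg)(s))\ge k\eps_1$. $\Box$

\begin{theorem}\label{as}
Let $r\ge2$ and $\E\xi^4<\infty$. All polynomials below are deterministic and nonzero, with $\deg p_n\le d_n$.
\begin{enumerate}
\item If $\E|\xi|^7<\infty$ and $r^{d_n}\log^2n/n^4\to0$, then \eqref{ratio} holds almost surely for every sequence $p_n$, whatever the joint law of the $X_n$.
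\item If the $X_n$ are independent and $r^{d_n}\log^2n/n^4\to\infty$, then for some sequence $p_n$ the ratio in \eqref{ratio} is almost surely unbounded.
\item If the matrices are nested and $\limsup d_n/\log_rn<4$, then \eqref{ratio} holds almost surely for every sequence $p_n$.
\end{enumerate}
\end{theorem}
\pf For 1 and 3, normalize $\|p_n(s)\|=1$ and take $d=d_n$. By Lemma \ref{good}, $\GG_n$ holds eventually. In case 1, $|\alpha|\le C$ eventually and $\lambda\sqrt{\log n}\to0$. In case 3, choose $\delta$ so small that $\lambda n^{5\delta}\to0$. In both cases $\|q(s)\|\to0$ almost surely. We conclude with \eqref{two}, Proposition \ref{Cbound} for $t=2\log n$, and the Borel--Cantelli lemma.

For 2, take the polynomials of Case 1 above, for which now $\lambda'\sqrt{\log n}\to\infty$. With $t=\frac12\sqrt{\log n}$, the right-hand side of \eqref{BE} is at least $n^{-1/4}$. The second Borel--Cantelli lemma applies. $\Box$

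\medskip
A Poincar\'e inequality implies exponential tails. So for constant $p_n$, assertion 1 gives the Wigner theorem of \cite{CD}. Assertion 3 gives Anderson's theorem for this model.

\section{The uniform case}
We now let the polynomial depend on the matrices. We assume that $\mu$ satisfies a Poincar\'e inequality, $\mathrm{Var}_\mu(\phi)\le C\int|\phi'|^2d\mu$, but not that it is symmetric. Bobkov and Ledoux \cite{BL} proved that then, for every $k$, every $t>0$ and every Borel set $E\subset\R^k$ with $\mu^{\otimes k}(E)\ge\frac12$,
\begin{equation}\label{conc}
\mu^{\otimes k}\big(E+\sqrt t\,\mathbb B_2+t\,\mathbb B_1\big)\ge1-Ce^{-t/C},
\end{equation}
where $\mathbb B_1,\mathbb B_2$ are the unit balls of $\ell^1$ and $\ell^2$.

\begin{theorem}\label{unif}
Let $r\ge2$, let $\mu$ satisfy a Poincar\'e inequality, and put
$$\Delta_n=\sup_{p\ne0,\ \deg p\le d_n}\left|\frac{\|p(X_n)\|}{\|p(s)\|}-1\right|.$$
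If $r^{d_n}\le n/\log^{20}n$ for large $n$, then $\Delta_n\to0$ almost surely. If $r^{d_n}\ge n\log^{20}n$ for large $n$, then $\Delta_n\to\infty$ almost surely.
\end{theorem}
\pf For the first assertion, fix $0<\eps<1$ and write $d=d_n$. Let $E_\ell\subset\R^{rn^2}$ be the set where all coordinates have modulus at most $C_0\log n$ and $|\,\|p(X)\|-1|\le\eps$ for all $p$ with $\deg p\le\ell$ and $\|p(s)\|=1$. For large $C_0$ we have $\PP(E_0^c)\le n^{-2}$. We show by induction on $\ell\leq d$ that $\PP(E_{\ell-1}\setminus E_\ell)\le n^{-3}$.

Let $X,X'$ come from points $\omega,\omega'\in E_{\ell-1}$, and let $\deg p\le\ell$ and $\|p(s)\|=1$. For a unit vector $\psi$ and $j<\ell$, the map $b\mapsto\sum_{|u|=j}b_uU_u(X')\psi$ has norm at most $2d^3$ on $\ell^2$, by \eqref{haag}. The same holds with $U_u(X)^*$. So for unit vectors $\phi,\psi$ and fixed lengths of $u,u'$, the matrix
$$\big(\langle U_u(X)^*\phi,\,(X_i-X_i')\,U_{u'}(X')\psi\rangle\big)_{u,u'}$$
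has Hilbert--Schmidt norm at most $4d^6$ times that of $X_i-X'_i$. By \eqref{tele} and the Cauchy--Schwarz inequality,
\begin{equation}\label{lip}
\|p(X)-p(X')\|\le4d^8\,n^{-1/2}\,\|\omega-\omega'\|_2.
\end{equation}

By Theorem \ref{main} and the induction hypothesis, the set
$$E=E_{\ell-1}\cap\{|\,\|p(X)\|-1|\le\eps/10\}$$
has probability at least $\frac12$ for large $n$, uniformly in $p$. Put $t=n/\log^{18}n$. Suppose that $\omega\in E_{\ell-1}$, $\omega'\in E$ and $\omega-\omega'\in\sqrt t\,\mathbb B_2+t\,\mathbb B_1$. Then
$$\|\omega-\omega'\|_2^2\le\sqrt t\,\|\omega-\omega'\|_2+2C_0t\log n,$$
so $\|\omega-\omega'\|_2^2\le Ct\log n$ and the right-hand side of \eqref{lip} tends to zero. By \eqref{conc},
$$\PP\big(E_{\ell-1}\cap\{|\,\|p(X)\|-1|>\eps/5\}\big)\le Ce^{-t/C}.$$
The unit sphere of the polynomials of degree at most $\ell$, for the norm $\|p(s)\|$, has an $\eps/10$-net with at most $(30/\eps)^{4r^d}=e^{o(t)}$ elements. Accuracy $\eps/5$ on the net implies accuracy $\eps$ on the sphere. This completes the induction, and $\sum_n\PP(E_d^c)<\infty$.

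For the second assertion, let $\ell$ be minimal with $r^\ell\ge n\log^{20}n$. For $|w|=\ell$, the random scalar $(U_w(X)^*U_w(X))_{oo}-1$ is negligible, by \eqref{word} and \eqref{root}. So almost surely, for large $n$, we have $\|U_w(X)\mathbf e_o\|^2\ge\frac12$ for all these $w$. Some vertex $y$ then satisfies $\sum_w|U_w(X)_{yo}|^2\ge r^\ell/(2n)$. For $p=\sum_w\overline{U_w(X)_{yo}}\,U_w$ we have $p(X)_{yo}=\|p\|_2^2$, and \eqref{haag} gives
$$\frac{\|p(X)\|}{\|p(s)\|}\ge\frac{\|p\|_2}{(\ell+1)^3}\ge\frac{\log^{10}n}{\sqrt2\,(\ell+1)^3}\longrightarrow\infty.\qquad\Box$$

\medskip\noindent{\bf Remark:} Theorem \ref{unif} leaves a window of width $O(\log\log n)$ in the degree, which we have not closed. Rule (V1) uses the complex structure of the model. Real symmetric matrices produce further terms of order $1/n$, and neither they nor Wishart matrices are treated here.

\end{document}
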